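# The Pion in a 3+1 Dimensional Light-Front Model without Zero Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the large-$N_C$ model of Burkardt and El-Khozondar, a light-front (LF) Hamiltonian without zero modes reproduces the covariant fermion propagator. Whether it also contains a Goldstone boson was left open. We show that it does. The Hamiltonian is discretized on a shifted momentum grid. Its vertex mass is the current mass, and its only counter-term is the kinetic mass fixed in the one-fermion sector. At every coupling, the spectral measures of the good quark-antiquark currents converge to those of the covariant Bethe-Salpeter equation. In the broken phase, which includes all sufficiently large couplings, the limiting spectrum contains an isolated pion that obeys the Gell-Mann–Oakes–Renner relation. The vector and tensor channels keep a gap.

## I. INTRODUCTION

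Once the modes with $k^+=0$ are removed from a LF Hamiltonian, its vacuum is the Fock vacuum. Spontaneous breaking of chiral symmetry must then show up in the spectrum, as a massive fermion together with a massless pion. The pion is the harder test. The only term in the canonical Hamiltonian that flips the fermion helicity is proportional to the current mass $m$, so it is not clear how the pion can separate from the vector mesons as $m\to0$. Wilson et al. [1] proposed adding new symmetry-breaking interactions for this purpose.

A massless LF pion is known in the 't Hooft model [2] and in the large-$N_C$ Nambu–Jona-Lasinio model [3]. In both it is a pure $q\bar q$ state bound by an instantaneous interaction. Burkardt and El-Khozondar [4] introduced a model with propagating bosons, in which infinitely many Fock sectors contribute. Assuming a spectral representation, they showed that one kinetic mass counter-term makes the LF equation for the fermion equivalent to the Schwinger-Dyson (SD) equation. They found no corresponding equation for the pion, and discrete light-cone quantization (DLCQ) [5] converged too poorly to exhibit it. Burkardt [6] later showed how the infinite Fock sum generates a finite helicity-flip vertex, without solving the bound state problem. In other models, Feynman diagrams and ladder equations have been projected onto the LF order by order [7], and dressed propagators have been used as input for effective mass operators [8]. To our knowledge the pion problem of Ref. [4] has remained open.

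In this paper we derive the missing meson equation from the Hamiltonian. We then show that its continuum limit is the Bethe-Salpeter (BS) equation, with no further counter-term. The main step is a bound on the sum of all ladder diagrams that is uniform in the longitudinal cutoff and in the rotation from LF to Euclidean momenta. Finally we take $m\to0$ and find the pion.

## II. THE MODEL

The Lagrangian of Ref. [4] is
$$
\mathcal L=\bar\psi\Big(i\gamma\cdot\partial-m-\frac{g}{\sqrt{N_C}}\vec\gamma_\perp\cdot\vec A_\perp\Big)\psi-\frac12{\rm tr}\big(\vec A_\perp\Box\vec A_\perp+\lambda^2\vec A_\perp^2\big),
$$
with $m,\lambda>0$ and $N_C\to\infty$. Fermion momenta obey $|p_\perp|\le\Lambda$. Mesons have $P_\perp=0$, and correlators are given per color. We write
$$
\int_{q_\perp}=\int_{|q_\perp|\le\Lambda}\frac{d^2q_\perp}{(2\pi)^2},\qquad \int_q=\int\frac{d^2q_L}{(2\pi)^2}\int_{q_\perp},\qquad \langle y\rangle=1+|y| .
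$$
The index $j=1,2$ is summed. The symbol $\lesssim$ hides a constant independent of the momenta and of the longitudinal grid. In this section the constant may depend on $m$.

### A. Covariant equations

At $N_C=\infty$ the rainbow and ladder approximations are exact. In Euclidean space, with $D(p)=1/(p^2+\lambda^2)$,
$$
S^{-1}(p)=i\gamma\cdot p+m+g^2\int_qD(p-q)\,\gamma_jS(q)\gamma_j. \tag{1}
$$
Put $S^{-1}=i\gamma\cdot p_LA+i\gamma\cdot p_\perp+B$ and $\Delta=p_L^2A^2+p_\perp^2+B^2$. Then $\Delta^{1/2}S$ is unitary, and
$$
p_L(A-1)=2g^2\int_qD\,\frac{q_LA}{\Delta},\qquad B-m=2g^2\int_qD\,\frac B\Delta. \tag{2}
$$
Let $S^{(r)}$ be the iterates of Eq. (1), starting from $S^{(0)}=0$. From now on $S$ is their limit, which is shown to exist in Sec. II C. With $S_\pm=S(q\pm P/2)$, define
$$
(\mathcal K_P\Gamma)(p)=-g^2\int_qD(p-q)\,\gamma_jS_+\Gamma(q)S_-\gamma_j,\qquad (X,Y)_P=\int_q{\rm tr}[XS_+YS_-]. \tag{3}
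$$

To compare with the LF, set $u=p^+=p^0+p^3$ and $\omega=-p^-=p^3-p^0$, so that the Euclidean $p_L^2$ equals $u\omega$. In $2\times2$ blocks,
$$
i\gamma\cdot p=\begin{pmatrix}i\sigma\cdot p_\perp&-u\\ \omega&-i\sigma\cdot p_\perp\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma_5=\begin{pmatrix}\sigma_3&0\\0&-\sigma_3\end{pmatrix}.
$$
The upper components are the dynamical ("good") ones. We use $G=S\beta$ and the off-diagonal vertices $V_j=i\beta\gamma_j$.

A bounded helicity matrix $\phi(p_\perp)$ defines a good current with vertex $J={\rm diag}(\phi,0)$. Its correlator is
$$
(P^+)^2\,\Pi_\phi(P^2)=-\sum_{n\ge0}\big(\beta J^\dagger,\mathcal K_P^n\beta J\big)_P , \tag{4}
$$
with symmetric integration in the term $n=0$. The choice $\phi=\sigma_3$ gives the axial current $\frac12\bar\psi\gamma^+\gamma_5\psi$. The choices $\phi=1$ and $\phi=\sigma_j$ give the vector and tensor currents.

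### B. LF Hamiltonian

At $N_C=\infty$ a meson is an ordered string $q\,g_1\cdots g_n\,\bar q$. Pair creation, pair annihilation and non-planar terms are suppressed by powers of $N_C$. The quark therefore acts only on one end of the string and the antiquark only on the other. We take $P^+=1$. The quark carries $(x,p_\perp)$, the antiquark carries $(\bar x,\bar p_\perp)$, and wave functions $\Psi$ are matrices in the two helicities.

For integers $K,R\ge2$ and $\mathbb N=\{1,2,\dots\}$, the allowed longitudinal momenta are
$$
\text{fermions: }Kx\in\mathbb N+\frac rR\quad(r=1,\dots,R-1),\qquad\text{bosons: }Kk\in\mathbb N+\frac1R. \tag{5}
$$
The sum over the quark momentum has weight $1/[4\pi K(R-1)]$, and each boson sum has weight $1/K$. Boson transverse momenta obey $|k_\perp|\le2\Lambda$.

We call $r$ the class of $x$. Each emission lowers the class by one, so a cascade ends after at most $r-1$ steps. The shift thus acts like a sector-dependent Fock truncation [9], applied separately to the two fermions. The grid becomes dense as $K\to\infty$ and contains no zero modes.

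Let $\mathcal A_j$ be the operator that emits a boson of polarization $j$ from the quark, with amplitude $(4\pi k)^{-1/2}$, plus its adjoint. Let $\bar{\mathcal A}_j$ be the same operator for the antiquark. Transitions to fermion momenta that are not allowed are dropped. Eliminating the constrained spinor components gives the mass-squared operator
$$
H=\sum_{\rm bosons}\frac{\lambda^2+k_\perp^2}{k}+M^\dagger\frac1xM+\bar M^\dagger\frac1{\bar x}\bar M+\delta(x,p_\perp)+\delta(\bar x,\bar p_\perp), \tag{6}
$$
$$
M\Psi=(m+i\sigma\cdot p_\perp+ig\sigma_j\mathcal A_j)\Psi,\qquad
\bar M\Psi=\Psi(m+i\sigma\cdot\bar p_\perp)-ig\bar{\mathcal A}_j\Psi\sigma_j .
$$
It is bounded and self-adjoint. Normal ordering would only redefine the kinetic mass counter-term $\delta$.

To fix $\delta$, drop the antiquark and call the resulting Hamiltonian $H_1$. Restoring the constrained components turns $\omega+H_1$ into
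$$
\mathcal D=\begin{pmatrix}\omega+\sum_{\rm bosons}(\lambda^2+k_\perp^2)/k+\delta&M^\dagger\\ M&-x\end{pmatrix}.
$$
Let $G(x,\omega,p_\perp)$ be the block of $\mathcal D^{-1}$ without bosons. The states that share a given first-emitted boson form a copy of the one-fermion space. Eliminating them gives, by induction in $x$,
$$
G=\frac1\Delta\begin{pmatrix}c&B-i\sigma\cdot p_\perp\\ B+i\sigma\cdot p_\perp&-a\end{pmatrix},\qquad\Delta=ac+B^2+p_\perp^2,
$$
$$
(a-\omega-\delta,\;c-x,\;B-m)=\frac{g^2}{2\pi K}\sum_k\frac1k\int_{q_\perp}\frac{(a,c,B)}{\Delta}\Big(x-k,\;\omega+\frac{\mu^2}k,\;q_\perp\Big). \tag{7}
$$
Here $\mu^2=\lambda^2+(p-q)_\perp^2$, and $x-k$ must be on the grid. We impose the zero-energy subtraction of Ref. [4],
$$
a(x,0,p_\perp)=0. \tag{8}
$$
This determines $\delta$ recursively in $x$, with no input from the SD solution.

Let $|\phi\rangle$ be the $q\bar q$ state with wave function $\phi(p_\perp)$. Our two results are the following.

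**Result 1.** *For all $g$, all $m>0$ and all non-real $z$, the limit*
$$
\lim_{R\to\infty}\lim_{K\to\infty}\langle\phi|(H+z)^{-1}|\phi\rangle=\int\frac{\rho_\phi(ds)}{s+z} \tag{9}
$$
*exists and is the analytic continuation of $\Pi_\phi(z)$. The spectral measure of $H$ in the state $|\phi\rangle$ converges to $\rho_\phi$ when tested against continuous functions of compact support.*

**Result 2.** *Suppose that chiral symmetry is broken, that is, $\liminf_{m\to0}B(0)>0$. This holds for all sufficiently large $g$. Then there is an $M_0>0$, independent of $m$, such that for small $m$ every $\rho_\phi$ is supported below $M_0^2$ on a single point $m_\pi^2>0$. The weight of this point vanishes for $\phi=1,\sigma_1,\sigma_2$. For $\phi=\sigma_3$ call the weight $f_\pi^2/4$. As $m\to0$,*
$$
f_\pi^2m_\pi^2=4m\,\mathcal C\,[1+o(1)],\qquad \mathcal C=4\int_q\frac{B-m}{\Delta}, \tag{10}
$$
*and $f_\pi$ and $\mathcal C$ stay between positive constants.*

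In the chiral limit $\mathcal C=-\langle\bar\psi\psi\rangle/N_C$, so Eq. (10) is the Gell-Mann–Oakes–Renner relation [10].

### C. The dressed fermion

We first need bounds on $G$ that do not depend on the grid. With $U=(1,\,M^\dagger x^{-1})$ we have $\mathcal D^{-1}=U^\dagger(H_1+\omega)^{-1}U-{\rm diag}(0,1/x)$. Hence
$$
G=\int\frac{\rho(d\varepsilon)}{\omega+\varepsilon}-{\rm diag}(0,1/x) \tag{11}
$$
with a positive matrix-valued measure $\rho$.

Suppose that for all momenta below $x$ the support of $\rho$ is positive and
$$
a\ge\omega,\qquad c\ge x,\qquad B\ge m\qquad(\omega\ge0). \tag{12}
$$
For these momenta $\hat a=a/\Delta=-G_{22}$ is increasing and concave in $\omega$, and it vanishes at $\omega=0$. Equations (7) and (8) then give Eq. (12) at $x$. Thus $\Delta\ge m^2$ for $\omega\ge0$, so the support is positive at $x$ as well. This completes the induction.

For upper bounds, insert $c/\Delta\le1/\omega$ in Eq. (7). This gives $c\lesssim x$, uniformly in $m$. Next let $\alpha$ bound $a/\omega$ for momenta below $x$. For such a momentum $x'$ and any $w>0$,
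$$
\hat a(x',\omega+w)-\hat a(x',w)\le\frac\omega w\,\hat a(x',w),\qquad
\hat a(x',w)\le\min\Big(\frac1{x'},\frac{\alpha w}{m^2}\Big)\le\frac1m\sqrt{\frac{\alpha w}{x'}} .
$$
Since $K^{-1}\sum_k[k(x-k)]^{-1/2}\le\pi$, we get $a/\omega\le1+C\sqrt\alpha$ at $x$. Therefore $a\lesssim\omega$.

These bounds extend to $|\arg\omega|\le3\pi/4$, where $|\omega+\varepsilon|\gtrsim|\omega|+\varepsilon$. Equation (8) gives $\int\rho_{22}/\varepsilon=1/x$, and so $G_{22}=-\omega\int\rho_{22}/[\varepsilon(\omega+\varepsilon)]$. Using the Cauchy-Schwarz inequality for the off-diagonal blocks, we find
$$
\|G_{11}\|\lesssim\frac{|x|}{1+|x\omega|},\qquad\|G_{22}\|\lesssim\frac{|\omega|}{1+|x\omega|},\qquad\|G_{12}\|,\|G_{21}\|\lesssim\frac1{\sqrt{1+|x\omega|}}. \tag{13}
$$

Now let $K\to\infty$ at fixed class $r$. We claim that $G\to S^{(r)}\beta$, and that
$$
S^{(r)}=\int_0^\infty\frac{-i\gamma\cdot p_L\,\rho_L(ds)+\rho_M(ds)}{p_L^2+s},\qquad\rho_L\ge0,\quad\int\rho_L\le1,\quad\|\rho_M\|\le\sqrt s\,\rho_L. \tag{14}
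$$
Here $\rho_M=\rho_0-i\gamma\cdot p_\perp\rho_\perp$, and the measures depend on $p_\perp^2$.

The claim holds for $r=1$, where no emission is possible. Assume it for $r-1$. After the subtraction (8), all summands in Eq. (7) are $\lesssim[k(x-k)]^{-1/2}$. For $B$ this follows from $B/\Delta\le1/(2\sqrt{ac})$. The sums therefore tend to integrals. Set $y=k/x$, $\xi=x\omega$ and $E_\xi=y(1-y)\xi+(1-y)\mu^2+ys$. Then
$$
\Big(\frac a\omega-1,\;\frac cx-1,\;B-m\Big)=\frac{g^2}{2\pi}\int_{q_\perp}\int_0^1dy\int_s\Big(\frac{ys\,\rho_L}{E_\xi E_0},\;\frac{(1-y)\rho_L}{E_\xi},\;\frac{\rho_0}{E_\xi}\Big). \tag{15}
$$
The last two entries are the Feynman-parameter forms of Eq. (2). As in Ref. [4], the first two differ by a total derivative:
$$
\frac{1-y}{E_\xi}-\frac{ys}{E_\xi E_0}=\frac1\xi\,\partial_y\ln\frac{E_\xi}{E_0}.
$$
Its integral vanishes because $E_\xi=E_0$ at $y=0,1$. The limit is therefore $S^{(r)}\beta$. The form (11) passes to the limit, and $G_{11}\le1/\omega$ excludes a constant term in the first row and column. Together with $G_{22}=-(\omega/x)G_{11}$, this gives Eq. (14). By Vitali's theorem the convergence extends to complex $\omega$.

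The iterates converge by a positivity argument close to that of Ref. [11]. For ${\rm Re}\,m>0$ the iteration preserves $S+S^\dagger\ge0$, so $\|S^{(r)}\|\le1/{\rm Re}\,m$. If one self-energy is bounded by $T$, then $\|S^{(r)}\|\le2/|q_L|$ for $|q_L|\ge2(T+|m|)$, and the next self-energy is bounded by $C\ln(2+T)$. The iterates are thus analytic and locally uniformly bounded in $m$.

For real $m$, Eq. (12) gives $\|S^{(r)}\|\le(q_L^2+m^2)^{-1/2}$. Successive differences of self-energies then contract in the supremum norm by the factor $2g^2\sup_p\int_qD/(q_L^2+m^2)$, which is less than one for large $m$. Vitali's theorem gives convergence for all $m>0$. The limit $S$ solves Eq. (1) and inherits Eqs. (12)–(15).

Finally, $|E_\xi|\ge E_0/2$ for $|\xi|\le\lambda^2/2$. By Eqs. (14) and (15), $A$ and $B$ are analytic in this disc and bounded there uniformly for $m\le1$. Hence $\Delta$ has no zeros near $\xi=0$, and the measures in Eq. (14) are supported in $s\ge s_0>0$. The gap $s_0$ depends on $m\le1$ only through a lower bound for $B$ at $p_L=0$.

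### D. LF Green's function for mesons

For real $z$ above a grid-dependent constant, expand $(H+z)^{-1}=\int_0^\infty d\tau\,e^{-\tau(H+z)}$ in $g$ at fixed $\delta$. All kernels are bounded, and there are at most $C^n$ diagrams of order $n$. The series therefore converges absolutely and may be reordered.

Bosons enter and leave the string only at its ends. Each diagram thus consists of non-crossing rungs and of nested self-energy arcs that enclose no end of a rung. Conversely, each such diagram occurs once for every time ordering of its vertices. The four-point terms in Eq. (6) are the instantaneous part of Eq. (11) placed between two vertices $V_j$.

Summing over orderings leaves independent time integrals on the two fermion lines. The arcs on each segment then sum to $G$ for the quark, and to $\bar G(p)=\gamma_5G(P-p)\gamma_5$ for the antiquark. Fourier transformation gives $\langle\phi|(H+z)^{-1}|\phi\rangle=\sum_nF_n$, where
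$$
F_n=(-g^2)^n\int_{p_0,\dots,p_n}{\rm tr}\big[J^\dagger G_nV_{j_n}\cdots V_{j_1}G_0\,J\,\bar G_0V_{j_1}\cdots V_{j_n}\bar G_n\big]\prod_{l=1}^nD(p_l-p_{l-1}). \tag{16}
$$
Here $G_l=G(x_l,\omega_l,p_{l\perp})$ and $\omega_l=z(x_l+it_l)$. Each loop has the measure $z\,dx\,dt/(8\pi^2)$ times $\int_{p_\perp}$, and $dx$ stands for the grid sum. Equation (16) is the iterated form of the meson Green's function equation.

To remove the grid we need a uniform bound on this series. We derive it for the more general momenta
$$
u=x-i\theta t,\qquad\omega=zv,\qquad v=x+it,\qquad0\le\theta\le1, \tag{17}
$$
with $|z|\ge1$ and $|\arg z|\le\pi/4$. The antiquark carries $1-u$ and $z(1-v)$. The grid requires $\theta=0$ and $0<x<1$. The covariant $G=S\beta$ obeys Eq. (13) with $x$ replaced by $u$, for all real $x$ and all these $\theta$, because $|\arg u\omega|\le3\pi/4$.

Set $\nu=|u/v|^{1/4}$ and $\zeta=(1+|zuv|)^{-1/2}$, with bars for the antiquark. Equation (13) gives
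$$
\|G_{11}\|\lesssim|z|^{-1/2}\nu^2\zeta,\qquad\|G_{22}\|\lesssim|z|^{1/2}\nu^{-2}\zeta,\qquad\|G_{12}\|,\|G_{21}\|\lesssim\zeta .
$$
Since $V_j$ is off-diagonal, the quark line in Eq. (16) is bounded by
$$
C^{n+1}|z|^{-1/2}\,\nu_0\nu_n\prod_{l=0}^n\zeta_l\;\prod_{l=1}^n\max\Big(\frac{\nu_l}{\nu_{l-1}},\frac{\nu_{l-1}}{\nu_l}\Big).
$$
The same bound holds for the antiquark line. Let $d(y)=\min(|y|,|1-y|)$. We estimate the loops and the rungs in turn.

*Inner loops.* The fermion with the larger of $|x|$ and $|1-x|$ has $|u|\gtrsim\langle x\rangle$ and $|v|\gtrsim\langle x\rangle+|t|$. Hence $\zeta\bar\zeta\lesssim|z|^{-1/2}(\langle x\rangle\langle t\rangle)^{-1/2}$.

*End loops.* Use $\nu\zeta\le|u|^{-1/4}|v|^{-3/4}$ for that fermion, and $\nu\zeta\le|u|^{-1/8}|v|^{-5/8}$ for the other. Then $\nu\bar\nu\zeta\bar\zeta\lesssim(\langle x\rangle\langle t\rangle)^{-1/4}h$, where
$$
h(x,t)=d(x)^{-1/8}\,[d(x)+|t|]^{-5/8}\,[\langle x\rangle+|t|]^{-1/2}\in L^2(\mathbb R^2).
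$$

*Rungs.* We have $|D|\lesssim|z(u-u')(v-v')|^{-7/8}$. The ratio factors of the two lines together are at most $[\varrho(u)\varrho(1-u)\varrho(v)\varrho(1-v)]^{1/4}$, where
$$
\varrho(f)=1+\frac{|f-f'|}{\min(|f|,|f'|)} .
$$
Let $(f,y)$ be either $(u,x)$ or $(v,t)$. Then $|f-f'|\ge|y-y'|$. The smaller of $|f|$ and $|1-f|$ is at least $d(y)$, and the larger is $\gtrsim\langle y\rangle$.

The expression $|f-f'|^{-7/8}[\varrho(f)\varrho(1-f)]^{1/4}$ decreases with $|f-f'|$ and with each of the two minima. These minima are attained either at the same end of the rung or at opposite ends. In both cases the expression is $\lesssim(\langle y\rangle\langle y'\rangle)^{1/4}Y(y,y')$, where, with $d=d(y)$ and $d'=d(y')$,
$$
Y=\frac1{(\langle y\rangle\langle y'\rangle)^{1/4}}\left[\frac1{|y-y'|^{7/8}}+\frac{d^{-1/4}+d'^{-1/4}}{|y-y'|^{5/8}}+\frac{(dd')^{-1/4}+(d\langle y\rangle)^{-1/4}+(d'\langle y'\rangle)^{-1/4}}{|y-y'|^{3/8}}\right].
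$$

This kernel is bounded on $L^2(\mathbb R)$. By the Hölder and Hardy-Littlewood-Sobolev inequalities [12], a kernel $w_1(y)|y-y'|^{-\alpha}w_2(y')$ with $0<\alpha<1$ is bounded whenever $w_i\in L^{p_i}$, $p_i>2$ and $1/p_1+1/p_2+\alpha=1$. Up to transposition, $Y$ has four types of terms. In the order written, take
$$
(1/p_1,1/p_2)=(\tfrac1{16},\tfrac1{16}),\quad(\tfrac5{16},\tfrac1{16}),\quad(\tfrac5{16},\tfrac5{16}),\quad(\tfrac7{16},\tfrac3{16}).
$$

Collecting the factors, and including the $|z|^{n+1}$ from the measure, the integrand of $F_n$ for $n\ge1$ is bounded by
$$
C^{n+1}|z|^{\frac12-\frac{3n}8}\;h(x_0,t_0)\,h(x_n,t_n)\prod_{l=1}^nY(x_l,x_{l-1})\,Y(t_l,t_{l-1}). \tag{18}
$$
This bound also covers the grid sums. Moving each $x_l$ within its cell of length $1/K$ increases $d(x_l)$ and $|x_l-x_{l-1}|$ by at most a factor of two. The sums are therefore integrals of step functions that obey Eq. (18).

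It follows that $|F_n|\lesssim|z|^{1/2}(C|z|^{-3/8})^n$. The series converges for $|z|>z_0$ in the sector, with $z_0$ independent of $K$ and $R$. Its terms are analytic, so it equals the resolvent matrix element throughout this region.

### E. Comparing the LF and BS solutions

Equation (18) allows dominated convergence in the sum over rungs and in all integrals at once. For $n=0$, the bound $\|G_{11}\|\lesssim1/(1+|\omega|)$ suffices.

As $K\to\infty$, the propagators in loop $l$ tend to the iterates of orders $r_l$ and $R-r_l$. Here $r_l=r_{l-1}\pm1$, and $r_0$ is averaged over $1,\dots,R-1$. Now let $R\to\infty$ at fixed $n$. All these orders become large, except for a vanishing fraction of the values of $r_0$. Hence $F_n$ tends to Eq. (16) with $G=S\beta$, $\bar G(p)=-G(p-P)$ and $0<x_l<1$.

It remains to identify this limit for real $z$. For $n\ge1$ we may extend every $x_l$ to the real line. To see this, suppose that the largest $x_l$ exceeds one. Then the two fermion propagators and the rungs that depend on $\omega_l$ are all analytic for ${\rm Re}\,\omega_l\ge zx_l$. Their product is $O(\omega_l^{-2})$: an inner loop meets two rungs, and an end loop meets one rung and two propagators with a good index. The $\omega_l$ integral therefore vanishes. If the smallest $x_l$ is negative, we close the contour on the left instead.

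Next we rotate to Euclidean space. Let $I$ be the integrand on the contour (17), where the measure acquires the factor $(1+\theta)^{n+1}$. Since $I$ is holomorphic in the $u_l$ and $v_l$,
$$
\partial_\theta\big[(1+\theta)^{n+1}I\big]=(1+\theta)^n\sum_l(\partial_{t_l}-i\partial_{x_l})(t_lI).
$$
Integrate this against a smooth cutoff of radius $T$. The right side is bounded by a constant times the integral of Eq. (18) outside that radius, which vanishes as $T\to\infty$. The integral is thus independent of $\theta$, and there is no zero-mode contribution. At $\theta=1$, a boost by $\sqrt z$ makes all momenta real Euclidean, and we obtain the $n$th term of $\Pi_\phi(z)$.

For $n=0$, the LF contour integral and the Feynman-parameter evaluation of Eq. (4) both give
$$
\frac1{4\pi}\int_{q_\perp}{\rm tr}\,\phi^\dagger\phi\int_0^1dx\iint\frac{\rho_L(ds)\,\rho_L(ds')}{z+s/x+s'/(1-x)}. \tag{19}
$$

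The resolvent matrix elements are bounded by $\langle\phi|\phi\rangle/|{\rm Im}\,z|$. By Vitali's theorem, their convergence in the sector implies convergence for all non-real $z$. This in turn implies convergence of the spectral measures, and Result 1 is proved.

## III. THE CHIRAL LIMIT

From here on, constants are independent of $m\in(0,1]$.

### A. Symmetry breaking at strong coupling

In this subsection we set $\lambda=1$ and take $g\ge1$, with constants also independent of $g$. Let $\Omega_T=\{|q_L|\le T\}$ for $T\ge1$. We have $D(p-q)\gtrsim T^{-2}$ for $p,q\in\Omega_T$. Taking the infimum of $B$ over $\Omega_T$ in Eq. (2) gives
$$
\int_{\Omega_T}\Delta^{-1}\lesssim T^2/g^2,\qquad\text{hence}\qquad\int_{\Omega_T}\Delta^{-1/2}\lesssim T^2/g. \tag{20}
$$
The right side of the equation for $A$ vanishes at $p_L=0$. Also $|q_L|A/\Delta\le\Delta^{-1/2}$, and $|\nabla_pD|\lesssim\langle q_L\rangle^{-3}$ for $p\in\Omega_1$. Summing Eq. (20) over dyadic $T$ gives $A\lesssim g$ on $\Omega_1$. Therefore
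$$
\frac1{g^2}\gtrsim\int_{\Omega_1}\Delta^{-1}\gtrsim\frac1{g^2}\ln\Big(1+\frac{g^2}{\Lambda^2+\sup_{\Omega_1}B^2}\Big).
$$
For large $g$ this forces $\sup_{\Omega_1}B\gtrsim g$.

For any $g$, the ratio $D(p-q)/D(p'-q)$ is bounded when $p,p'\in\Omega_1$. The values of $B-m$ on $\Omega_1$ are thus comparable to one another. Hence $B(0)\gtrsim g$ at large $g$, uniformly in $m$, and chiral symmetry is broken.

### B. The pion

Fix $g$ in the broken phase and take $m$ small. By the last paragraph, $B\gtrsim1$ on $\Omega_1$. So $\Delta\gtrsim\langle q_L\rangle^2$, and the gap $s_0$ is uniform in $m$. Equation (14) then gives $\|S(q\pm P/2)\|\lesssim\langle q_L\rangle^{-1}$ for complex $P$ in a fixed neighborhood of zero. Equation (2) gives $B-m\lesssim\langle p_L\rangle^{-3/4}$, and it shows that $B$ and $p_LA$ are uniformly Lipschitz.

Every sequence $m\to0$ therefore has a subsequence along which $S$ converges to a solution with $m=0$ and $B=B_0>0$. It suffices to prove Result 2 along such subsequences.

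We work with continuous matrix functions and the norm $\sup\langle p_L\rangle^{1/2}|\Gamma(p)|$, where $|\Gamma|$ is the Hilbert-Schmidt norm. The kernel $\mathcal K_P$ maps bounded functions compactly into this space and is analytic in $P$. It converges in norm along the subsequence.

For real $P$, the kernel is dominated by a positive scalar kernel, in the spirit of QCD mass inequalities [13]. Let $w=(\Delta_+\Delta_-)^{-1/2}$, where $\pm$ denotes the shift by $\pm P/2$. Unitarity of $\Delta^{1/2}S$ and the Cauchy-Schwarz inequality in Eq. (2) give
$$
|\mathcal K_P\Gamma|\le2g^2\int_qD\,w\,|\Gamma|,\qquad2g^2\int_qD\,w\sqrt{B_+B_-}=\sqrt{B_+B_-}-m-\eta_P,\qquad\eta_P\ge0. \tag{21}
$$
For $m>0$, $\mathcal K_P$ is therefore a strict contraction in the norm $\sup|\Gamma|/\sqrt{B_+B_-}$. Thus $\Pi_\phi$ is analytic near the positive $z$ axis, and $\rho_\phi$ has no tachyonic part.

For $m=0$, an eigenvector $\Gamma$ with eigenvalue $e$ satisfies
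$$
(1-|e|)\int w\sqrt{B_+B_-}\,|\Gamma|\;\ge\;\int w\,\eta_P\,|\Gamma|. \tag{22}
$$

*The eigenvalue one is simple at $m=0$, $P=0$.* By Eq. (2), $B_0\gamma_5$ is an eigenvector with $e=1$. Any such eigenvector saturates the first relation in Eq. (21). Hence $|\Gamma|>0$ everywhere and $\Gamma=|\Gamma|X$ with a constant matrix $X$. Moreover, with $O=\Delta^{1/2}S(q)$,
$$
-\gamma_jOXO\gamma_j=X\qquad\text{for all }q\text{ and each }j\text{ separately}.
$$
Letting $q_L\to\infty$ shows that $X$ commutes with $\gamma_\mu\gamma_j$ for all longitudinal $\mu$. So $X$ is a combination of $1$ and $\gamma_5$. A component along $1$ would require $O^2=-1$, which $B_0>0$ excludes.

Every eigenvector is thus a nowhere vanishing function times $\gamma_5$, and the eigenspace is one-dimensional. There is no Jordan block, because $\mathcal K_0$ does not increase $\int(B_0/\Delta)|\Gamma|$.

By analytic perturbation theory [14], for small $P$ and $m$ there is one simple eigenvalue $e(P^2)$ near one. On the complementary subspace, $(1-\mathcal K_P)^{-1}$ is analytic and uniformly bounded. Let $\Gamma_P$ be the spectral projection of $B_0\gamma_5$. Since $(X,\mathcal K_PY)_P=(\mathcal K_{-P}X,Y)_P$, the left eigenvector is $(\Gamma_{-P},\,\cdot\,)_P$. Its normalization is $Z=(\Gamma_{-P},\Gamma_P)_P$, which tends to $Z_0=4\int B_0^2/\Delta>0$ as $P,m\to0$.

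*The eigenvalue moves at order $P^2$.* For $m=0$, with $\hat B=B_0/\Delta$,
$$
\eta_P(p)=g^2\sqrt{B_+(p)B_-(p)}\int_qD(p-q)\left[\sqrt{\frac{\hat B_+(q)}{B_+(p)}}-\sqrt{\frac{\hat B_-(q)}{B_-(p)}}\right]^2.
$$
By Fatou's lemma, $\liminf_{P\to0}\eta_P(p)/P^2>0$ unless the derivative of $\ln\hat B(q)$ along $P$ is independent of $q$. That is impossible, since $\hat B$ is even in $q_L$ and tends to zero. Applying Fatou's lemma again in Eq. (22) gives
$$
1-|e(P^2)|\gtrsim P^2\qquad(m=0,\ P\text{ real and small}). \tag{23}
$$

*Mass and residue.* We now use the axial Ward identity in the standard way [15]. By Eq. (1), $W=S_+^{-1}\gamma_5+\gamma_5S_-^{-1}$ obeys
$$
(1-\mathcal K_P)W=i\gamma\cdot P\,\gamma_5+2m\gamma_5 .
$$
Longitudinal rotation and reflection symmetry allow us to write $(\Gamma_{-P},i\gamma_\mu\gamma_5)_P=P_\mu f(P^2)$ for longitudinal $\mu$, and $(\Gamma_{-P},\gamma_5)_P=f_5(P^2)$. Then
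$$
(1-e)\,(\Gamma_{-P},W)_P=P^2f+2mf_5. \tag{24}
$$
As $P,m\to0$, the pairing on the left tends to $2Z_0$. In the same limit, $f_5$ and $\mathcal C$ both tend to $4\int B_0/\Delta>0$.

At $m=0$, Eq. (24) gives $-e'(0)=f_0/(2Z_0)$, where $f_0$ is the limit of $f(0)$. By Eq. (23), $f_0\ne0$. Hurwitz's theorem then shows that for small $m$ the function $1-e$ has exactly one zero in a fixed disc. This zero is simple, and it lies at
$$
P^2=-m_\pi^2,\qquad m_\pi^2=2mf_5/f, \tag{25}
$$
with $f$ and $f_5$ evaluated at the zero.

An analytic function of $P$ with boost weight two is $(P^+)^2$ times an analytic function of $P^2$. Also, Eq. (19) is analytic for $|z|<4s_0$. The zero (25) is therefore the only possible singularity of any $\Pi_\phi$ in a fixed disc $|z|<M_0^2$.

Its residue contains the factor $(\Gamma_{-P},\beta J)_P$. This vanishes for $\phi=\sigma_j$ by a transverse rotation, and for $\phi=1$ by a transverse reflection. For $\phi=\sigma_3$ we have $\beta J=i\gamma\cdot n\,\gamma_5$, where $n$ is null and $n\cdot P=P^+/2$. Using $(X,Y)_P=(Y,X)_{-P}$, we obtain
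$$
\Pi_{\sigma_3}=\frac{e\,f^2}{4Z(1-e)}+\text{regular},\qquad f_\pi^2=\frac{f^2}{-Ze'}\bigg|_{P^2=-m_\pi^2}\longrightarrow2f_0\ne0. \tag{26}
$$
By Result 1, $\Pi_{\sigma_3}$ is the Stieltjes transform of a positive measure. The pole is therefore real and $f_\pi^2>0$. Equations (25) and (26) give Eq. (10), and Result 2 is proved.

## IV. SUMMARY

We have shown that a LF Hamiltonian without zero modes reproduces the covariant good-current correlators of the model of Ref. [4] at every coupling. The counter-term that renormalizes the fermion also suffices for mesons. In the broken phase the limiting spectrum contains a pion with $m_\pi^2$ of order $m$, separated by a finite gap from the rest of the spectrum in these channels. No new symmetry-breaking interaction is needed, and the vertex mass stays equal to the current mass.

All arguments also apply when $\int_{q_\perp}$ is replaced by evaluation at $q_\perp=0$. They therefore cover the dimensional reduction of the model to 1+1 dimensions, where Ref. [4] searched for the pion numerically.

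The results have definite limits. They hold at $N_C=\infty$ and fixed transverse cutoff, with $m\to0$ taken last. They concern the spectral weight of the good currents, and so say nothing about states whose overlap with these currents vanishes in the limit. We have not obtained a rate of convergence.

We also used the shifted grid (5) rather than the usual DLCQ grid. The bounds (13) and (18) hold on the usual grid as well. Both results therefore carry over to it if its one-fermion recursion converges to $S$, which we have not proved.
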